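\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{crl}[thrm]{Corollary}
\newtheorem{lemma}[thrm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thrm]{Remark}
\newtheorem{exam}[thrm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hf}{\tfrac12}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\begin{center}
{\Large\bf Quadratic Bethe equations for twisted Yangian based models\\[0.2em] without a reference state}\\[0.8em]
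Claude. Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
{\bf We determine the spectrum of the ``soliton non-preserving'' open $\gl_N$ spin chain whose two boundaries are generic symmetric matrices. This chain has no continuous symmetry and no reference state. We build a Baxter operator from fully overlapping blocks of the monodromy matrix and show that it is a Pfaffian. For $L$ sites carrying arbitrary exterior powers of $\C^N$, its coefficients satisfy $NL$ explicit quadratic equations in $NL$ unknowns. We prove that the solutions of these equations, counted with multiplicity, are exactly the joint eigenvalues, for all values of the inhomogeneities. A limit of the equations gives the spectrum of the quantum Manakov top in every tensor representation of $\so_N$.}

\tableofcontents

\section{Introduction}

An open $\gl_N$ spin chain is called ``soliton non-preserving'' if its boundaries reflect each representation into the conjugate one. These chains were introduced in \cite{Doi00}, and their underlying algebra is the Olshanski twisted Yangian \cite{Mo07,NO96}. Each boundary is a constant matrix, which can be any symmetric or antisymmetric matrix \cite{AA04}. Spectra have been computed by analytic Bethe ansatz \cite{Doi00,AA04} and by algebraic Bethe ansatz \cite{GMR19,Reg23}. These solutions concern boundaries that preserve a torus of rank $\lfloor N/2\rfloor$. The torus provides a reference state and magnon numbers.

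A generic pair of boundaries preserves such a torus if one of them is antisymmetric. Two generic symmetric boundaries preserve only the finite group $\{\pm1\}^N$, and the methods above cannot be started. For soliton preserving boundaries, the analogous difficulty was overcome by the off-diagonal Bethe ansatz \cite{CYSW14} and by separation of variables \cite{MN19}. This also covers $N=2$, where the two kinds of boundary are equivalent. For $N\ge3$, to our knowledge, the soliton non-preserving problem has remained unsolved. We solve it here.

Our starting point is an observation of Regelskis \cite{Reg23}: blocks of the generating matrix of a twisted Yangian obey the usual exchange relations even when they overlap. In \cite{Reg23} one index is repeated, in order to treat odd $N$ like even $N$. We let all indices overlap. For any vector $b\in\C^N$ the monodromy matrix $S(u)$ has a one-dimensional block $A_b(u)=b^tS(u)\,b$, and we consider the products
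\[
A_b(r-\hf)\cdots A_b(\tfrac32)\,A_b(\hf).
\]
The exchange relations give a recurrence in the length of the chain for these products. Their Gaussian average over $b$, with the second boundary matrix as covariance, is our Baxter operator.

The first main result is Theorem \ref{T:main}. Let $a_1,\dots,a_N$ be the eigenvalues of the product of the two boundary matrices. The eigenvalues of the Baxter operator have the form
\[
\Psi(x)=P(x)\prod_i(1-a_ix)^{-1/2},
\]
where $P(x)$ is a rational function with $NL$ unknown coefficients. The Bethe equations \eqref{BE} prescribe the sums of residues
\[
\sum_i\ \underset{x=1/a_i}{\Res}\ x^{m/2-u-1}\,\Psi(x)\int^x y^{m/2+u-1}\,\Psi(y)\,dy,\qquad 0\le m<N.
\]
They are $NL$ quadratic equations, so they have $2^{NL}$ solutions. This is the dimension of the quantum space, and we prove that solutions and eigenvalues match, with multiplicities, for all inhomogeneities. No solution has to be discarded. The eigenvalue of the transfer matrix is given by one more sum of residues, and Corollary \ref{C:vec} gives the eigenvectors for simple solutions.

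The second main result is Theorem \ref{T:top}. It gives a complete system of quadratic equations for the quantum $N$-dimensional rigid body, or Manakov top \cite{Man76}, in all tensor representations. Explicit solutions were known for $N=3$ \cite{KI29}, for $N=4$ \cite{KK91}, and for symmetric tensors \cite{Ku92}.

Several ingredients come from earlier work. The realisation of twisted Yangian modules as $\so_{2L}$-coinvariants is due to Khoroshkin and Nazarov \cite{KN10}; see \cite{VY18,BK24} for related dualities with Gaudin models. The Pfaffian of the type D Gaudin Lax matrix is a known commuting family \cite{FFR94,Mo13}, and we handle it with the exterior calculus of \cite{IU01}. Gaudin spectra in finite-dimensional modules have an implicit description by opers \cite{Ryb20}, which applies to the top through Howe duality. The shape of our equations was suggested by the type D Lax operator $\mathcal L+\Psi\partial^{-1}\Psi$ of \cite{DS85} and by twisted period relations \cite{CM95}. Quadratic equations for spin-$\frac12$ Gaudin models appear in \cite{BT07}, and completeness is obtained by counting solutions of a polynomial system in \cite{MTV09,CLV22}. Our proofs use none of these results. They rely only on standard facts about twisted Yangians and enveloping algebras and, for the top, on Howe duality.

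Section \ref{sec:dp} fixes notation and states the exchange relation that we need. In Section \ref{sec:ba} we construct the Baxter operator and derive Theorem \ref{T:main} from the technical Proposition \ref{P:rel}. That Proposition is proved in Section \ref{sec:qr}. Section \ref{sec:top} treats the top. The Appendix contains a continuity lemma.

\section{Definitions and preliminaries}\label{sec:dp}

We fix $N,L\ge1$. The indices $i,k,p,q$ run over $1,\dots,N$, the index $j$ over $1,\dots,L$, and Greek indices over $\pm1,\dots,\pm L$. We write $(z)_r=z(z+1)\cdots(z+r-1)$.

\subsection{Lie algebras and fermions}\label{sec:lie}

Put $g_{\alpha\beta}=\delta_{\alpha,-\beta}$. The Lie algebra $\g=\so_{2L}$ is spanned by elements $F_{\alpha\beta}=-F_{\beta\alpha}$ with
\begin{equation}\label{so}
[F_{\alpha\beta},F_{\gamma\delta}]=g_{\beta\gamma}F_{\alpha\delta}-g_{\alpha\gamma}F_{\beta\delta}-g_{\beta\delta}F_{\alpha\gamma}+g_{\alpha\delta}F_{\beta\gamma}.
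\end{equation}
Let $\n^\pm$ be spanned by $F_{\pm j,\alpha}$ with $|\alpha|<j$. For $\bm l=(l_1,\dots,l_L)\in\C^L$, let $M_{\bm l}$ be the Verma module with $F_{j,-j}=l_j-j+1$ on its highest vector. Set
\[
\phi(u)=\prod_j(l_j^2-u^2).
\]
By the Harish-Chandra isomorphism, there is a polynomial $\hat\phi(u)$ with central coefficients in $U(\g)$ that acts on each $M_{\bm l}$ as $\phi(u)$.

The Clifford algebra $\cC_N$ has generators $\psi_{i\alpha}$ with $\psi_{i\alpha}\psi_{k\beta}+\psi_{k\beta}\psi_{i\alpha}=\delta_{ik}g_{\alpha\beta}$. It is the algebra of all operators on the Fock space $\cF=\Lambda(\C^N)^{\otimes L}$, where $\psi_{ij}$ creates and $\psi_{i,-j}$ annihilates a particle of colour $i$ at site $j$. The operators
\[
E^{[j]}_{ik}=\psi_{ij}\psi_{k,-j},\qquad F^{(i)}_{\alpha\beta}=\hf[\psi_{i\alpha},\psi_{i\beta}]
\]
represent $\gl_N$ for each $j$ and $\g$ for each $i$. We put $n_{ij}=E^{[j]}_{ii}$ and $n_j=\sum_in_{ij}$, so that $F^{(i)}_{j,-j}=n_{ij}-\frac12$.

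Let $\cA_N=U(\g)\otimes\cC_N$. We write $F^{(0)}_{\alpha\beta}$ for the generators of its first factor. Let $\Delta:U(\g)\to\cA_N$ be the homomorphism with $\Delta(F)=F^{(0)}+\sum_iF^{(i)}$. The module $M_{\bm l}\otimes\cC_N$ is free over $\Delta(U(\n^-))$, with basis space $1\otimes\cC_N$. Hence $\cA_N=\cC_N\oplus\mathcal J$, where
\[
\mathcal J=\Delta(\n^-)\cA_N+\cA_N\,\n^++\sum_j\cA_N\,(F^{(0)}_{j,-j}-l_j+j-1).
\]
Let $\pi:\cA_N\to\cC_N$ be the projection along $\mathcal J$. It depends polynomially on $\bm l$.

Call an element \emph{invariant} if it commutes with $\Delta(\g)$. For such an element, $\pi$ gives the induced operator on the $\n^-$-coinvariants of $M_{\bm l}\otimes\cF$, which are identified with $\cF$. So $\pi$ is multiplicative on invariants. Moreover, \emph{an invariant killed by $\pi$ for all $\bm l$ is zero}. Indeed, it kills the coinvariants of $V\otimes\cF$ for every finite-dimensional irreducible $\g$-module $V$. By complete reducibility it kills $V\otimes\cF$, and these modules separate the elements of $\cA_N$.

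\subsection{Twisted Yangian}

Put $z_j=l_j+\frac12$ and let $T_j(u)$ be the matrix with entries $(u-z_j)\delta_{ik}+E^{[j]}_{ik}$. Set
\[
T(u)=T_L(u)\cdots T_1(u),\qquad S(u)=T(u)\,T^t(-u),
\]
where $t$ is the ordinary transposition of the matrix indices. Up to an even scalar factor, the entries $s_{ik}(u)$ of $S(u)$ represent the twisted Yangian $Y^+(\gl_N)$. Thus \cite[Chapter 2]{Mo07}
\begin{align}
(u^2-v^2)[s_{ik}(u),s_{pq}(v)]&=(u+v)\big(s_{pk}(u)s_{iq}(v)-s_{pk}(v)s_{iq}(u)\big)\nonumber\\
&\quad-(u-v)\big(s_{ip}(u)s_{kq}(v)-s_{pi}(v)s_{qk}(u)\big)\nonumber\\
&\quad+s_{pi}(u)s_{kq}(v)-s_{pi}(v)s_{kq}(u),\label{ss}\\
s_{ki}(-u)&=s_{ik}(u)+\frac{s_{ik}(u)-s_{ik}(-u)}{2u}.\label{sym}
\end{align}
At $u=\frac12$, relation \eqref{sym} shows that $S(\frac12)$ is a symmetric matrix.

\subsection{Overlapping blocks}

Relation \eqref{ss} involves neither a sum over indices nor a Kronecker delta. It therefore stays true when the four indices are replaced by any four vectors, independent or not. This is the mechanism behind the overlapping blocks of \cite{Reg23}. For $b,c\in\C^N$ put
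\[
A_b(u)=b^tS(u)\,b,\qquad B_c(u)=b^tS(u)\,c,\qquad C_c(u)=c^tS(u)\,b.
\]
The dependence of $B_c$ and $C_c$ on $b$ is not shown. Taking the vectors $(b,b,c,b)$ in \eqref{ss} gives
\begin{align}
(u^2-v^2)A_b(u)C_c(v)&=\big(u^2-(v+1)^2\big)C_c(v)A_b(u)\nonumber\\
&\quad+\big((u+v+1)C_c(u)-(u-v)B_c(u)\big)A_b(v).\label{AC}
\end{align}
We write $\partial_c=\sum_ic_i\,\partial/\partial b_i$ and $D=\sum_ib_i\,\partial/\partial b_i$. Note that $\partial_cA_b=B_c+C_c$.

\subsection{Residues}

Let $\xi=x-x_*$ and $\eta=y-x_*$. Consider a series $G=\sum G_{\mu\nu}\,\xi^{\mu-1/2}\eta^{\nu-1/2}$ with integers $\mu,\nu$ bounded below. Integrating term by term, define
\[
\res_{x_*}G=\underset{x=x_*}{\Res}\int^xG\,dy=\sum_{\mu+\nu=-1}\frac{G_{\mu\nu}}{\nu+1/2}.
\]
This functional changes sign under $x\leftrightarrow y$. It vanishes on $(\xi\eta)^{-1/2}$ times a holomorphic function. Checking on monomials gives
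\begin{equation}\label{parts}
\res_{x_*}\partial_yG=-\res_{x_*}\partial_xG=\underset{x=x_*}{\Res}\,G(x,x).
\end{equation}
The identity $\sum_\nu\binom{d}{\nu}(-1)^\nu/(\nu+z)=d!/(z)_{d+1}$ gives, for $r\ge1$,
\begin{equation}\label{nonzero}
\res_{x_*}\big[(\eta-\xi)^{2r-1}(\xi\eta)^{-r-1/2}\big]=-\frac{(2r-1)!}{(\frac12-r)_{2r}}\ne0 .
\end{equation}
Multivalued functions of $x$ and of $y$ are always expanded on the same local branch. None of the residues below depends on the choice of that branch.

\section{Bethe ansatz}\label{sec:ba}

\subsection{Quantum space and transfer matrix}

The quantum space is $\cF$. Fixing the numbers $n_j$ selects the \emph{sector} $\Lambda^{n_1}(\C^N)\otimes\cdots\otimes\Lambda^{n_L}(\C^N)$. In particular, $n_j=1$ gives the vector representation and $n_j=N-1$ its conjugate.

Let $K^\pm$ be invertible symmetric matrices such that $K^+K^-$ has distinct eigenvalues $a_1,\dots,a_N$. The transfer matrix is $\tr K^+T(u)K^-T^t(-u)$. There is a matrix $h$ with $K^-=hh^t$ and $h^tK^+h=\operatorname{diag}(a_1,\dots,a_N)$. The matrix $h^{-1}T(u)h$ is similar to $T(u)$ through the action of $GL_N$ on $\cF$. So the transfer matrix is similar to
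\begin{equation}\label{tm}
\tau(u)=\sum_ia_i\,s_{ii}(u).
\end{equation}
The models of \cite{GMR19,Reg23} with two symmetric boundaries correspond to the excluded case in which the $a_i$ coincide in pairs. We set
\[
x_i=\frac1{a_i},\qquad w_i(x)=\frac{a_ix}{1-a_ix}=-\frac{x}{x-x_i}.
\]

\subsection{Recurrence relation}

\begin{lemma}\label{L:fus}
Let $\Omega_r=A_b(r-\frac12)\cdots A_b(\frac32)A_b(\frac12)$ and $\Omega_0=1$. For $r\ge1$,
\[
\partial_c\Omega_r=2r\,C_c(r-\hf)\,\Omega_{r-1}.
\]
\end{lemma}

\begin{proof}
For $r=1$ this is the symmetry of $S(\frac12)$. Let $r\ge2$, $u=r-\frac12$ and $v=u-1$. Then \eqref{AC} reads
\[
(2r-2)A_b(u)C_c(v)=\big((2r-1)C_c(u)-B_c(u)\big)A_b(v).
\]
Multiply by $\Omega_{r-2}$ on the right. By induction, the left hand side becomes $A_b(u)\,\partial_c\Omega_{r-1}$. Adding $(B_c(u)+C_c(u))\,\Omega_{r-1}$ to both sides gives the claim.
\end{proof}

Introduce differential operators in $b$ and operator-valued polynomials of degree $2r$:
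\begin{equation}\label{omega}
\cK_j=l_j+\hf D-\sum_{i,k}E^{[j]}_{ik}\,b_i\frac{\partial}{\partial b_k},\qquad
\omega_r(b)=\cK_L\cdots\cK_1\,(b\cdot b)^r .
\end{equation}
Note that $\omega_0=l_1\cdots l_L$. The next Proposition is proved by splitting off one site, as in the composite model method used in \cite{Reg23}.

\begin{prop}\label{P:rec}
For all $r\ge1$ we have $A_b(r-\frac12)\,\omega_{r-1}(b)=\phi(r-1)\,\omega_r(b)$.
\end{prop}

\begin{proof}
We use induction on $L$. For $L=0$ we have $A_b=b\cdot b$ and the claim is clear. In the inductive step, primed objects refer to $L$ sites and unprimed ones to the first $L-1$ sites. Put $l=l_L$, $z=z_L$, $u=r-\frac12$ and $\omega=\omega_{r-1}$. All blocks are evaluated at $u$.

For generic $\bm l$, the inductive hypothesis makes $\omega$ a scalar multiple of $\Omega_{r-1}$. Lemma \ref{L:fus} then gives
\begin{equation}\label{fus2}
\partial_c(A_b\omega)=2r\,C_c\,\omega ,
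\end{equation}
and this extends to all $\bm l$ by continuity.

Let $\psi_b=\sum_ib_i\psi_{iL}$. For an expression $X_c$ linear in $c$, put $\{X\}=\sum_kX_{e_k}\psi_b\psi_{k,-L}$, where $e_k$ are the standard basis vectors. Since $\psi_b\psi_{k,-L}\psi_b=b_k\psi_b$, we have $\{X\}\{X'\}=X_b\{X'\}$. The row $b^tT_L(u)$ has entries $(u-z)b_k+\psi_b\psi_{k,-L}$. Therefore
\begin{align*}
A_b'&=(z^2-u^2)A_b+(u-z+1)\{B\}-(u+z)\{C\}\\
&=(l+r)(l-r+1)A_b+(r-l)\{B\}-(r+l)\{C\}.
\end{align*}
Also $\omega'_{r-1}=(l+r-1)\omega-\{\partial\omega\}$. We multiply these, using $B_b=C_b=A_b$ and the identity $(l+r)(l-r+1)-2l=(l-r)(l+r-1)$:
\[
A'_b\,\omega'_{r-1}=(l+r-1)\Big[(l+r)(l-r+1)A_b\omega+\big\{(r-l)(B\omega+A_b\partial\omega)-(r+l)C\omega\big\}\Big].
\]
The Leibniz rule gives $B\omega+A_b\partial\omega=\partial(A_b\omega)-C\omega$. By \eqref{fus2}, the expression in braces is $(r-l-1)\,\partial(A_b\omega)$. Hence $A'_b\,\omega'_{r-1}=\big(l^2-(r-1)^2\big)\,\cK_L(A_b\omega)$, and the inductive hypothesis finishes the proof.
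\end{proof}

\subsection{Baxter operator}

Let $\langle\,\cdot\,\rangle$ be the formal Gaussian average in which the $b_i$ are independent, $\langle b_i^{2r}\rangle=(2r-1)!!\,a_i^r$, and odd moments vanish. We define the \emph{Baxter operator} by
\begin{equation}\label{Q}
\bm\Psi(x)=\sum_{r\ge0}\frac{x^r}{2^rr!}\,\langle\omega_r(b)\rangle .
\end{equation}
By Proposition \ref{P:rec}, its coefficients are scalar multiples of $\langle\Omega_r\rangle$ for generic $\bm l$. They preserve every sector.

Let $\theta_\alpha$ be Grassmann variables that commute with $U(\g)$ and anticommute with the $\psi_{i\alpha}$. Let $\int d\theta$ extract the coefficient of $\theta_1\theta_{-1}\cdots\theta_L\theta_{-L}$. For an antisymmetric matrix $X$ of operators put $\Pf X=\int d\theta\,\exp\big(\frac12\sum\theta_\alpha\theta_\beta X_{\alpha\beta}\big)$. Set
\[
\Phi^{(i)}=\hf\sum_{\alpha,\beta}\theta_\alpha\theta_\beta F^{(i)}_{\alpha\beta}\quad(0\le i\le N),\qquad
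\chi_i=\sum_\alpha\theta_\alpha\psi_{i\alpha},\qquad \chi_b=\sum_ib_i\chi_i .
\]
The $\chi_i$ are nilpotent and commute with each other, and $\chi_i^2=-2\Phi^{(i)}$. Define invariants $\hat\omega_r(b)\in\cA_N$, homogeneous of degree $2r$ in $b$, by
\begin{equation}\label{hatomega}
e^{b\cdot b/2}\int d\theta\,e^{\Phi^{(0)}+\chi_b}=\sum_{r\ge0}\frac{\hat\omega_r(b)}{2^rr!}.
\end{equation}

\begin{prop}\label{P:pf}
We have $\pi(\hat\omega_r(b))=\omega_r(b)$ and $\bm\Psi(x)=\pi(\hat\Psi(x))$, where
\begin{equation}\label{pf}
\hat\Psi(x)=\prod_i(1-a_ix)^{-1/2}\;\Pf\Big(F^{(0)}-\sum_iw_i(x)F^{(i)}\Big).
\end{equation}
\end{prop}

\begin{proof}
Write $\pm$ for the indices $\pm L$. A tilde restricts sums to $|\alpha|<L$. Then
\[
\Phi^{(0)}=\theta_+\theta_-F^{(0)}_{+-}+\theta_+\Phi_++\theta_-\Phi_-+\tilde\Phi,\qquad \Phi_\pm=\sum_{|\alpha|<L}\theta_\alpha F^{(0)}_{\pm,\alpha}.
\]
We have $\sum g_{\alpha\beta}\theta_\alpha\theta_\beta=0$. So \eqref{so} shows that $\tilde\Phi$ commutes with the other three terms and that $\Phi_+\Phi_-+\Phi_-\Phi_+=-2\tilde\Phi$. Thus
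\[
e^{\Phi^{(0)}}=\Big(1+\theta_+\Phi_++\theta_-\Phi_-+\theta_+\theta_-\big(F^{(0)}_{+-}+\tilde\Phi+\Phi_-\Phi_+\big)\Big)e^{\tilde\Phi}.
\]
With $\psi_\pm=\sum_ib_i\psi_{i,\pm L}$ we also have
\[
e^{\chi_b}=\Big(1+\theta_+\psi_++\theta_-\psi_-+\theta_+\theta_-\big(\hf\,b\cdot b-\psi_+\psi_-\big)\Big)e^{\tilde\chi_b}.
\]
Modulo $\mathcal J$ we may drop the terms with $\Phi_+$ and replace $F^{(0)}_{+-}$ by $l_L-L+1$. The coefficient of $\theta_+\theta_-$ in the product is then
\[
\big(l_L-L+1+\tilde\Phi+\hf\,b\cdot b-\psi_+\psi_-+\Phi_-\psi_+\big)\,e^{\tilde\Phi+\tilde\chi_b}.
\]
Again modulo $\mathcal J$, the leftmost $\Phi_-$ may be replaced by $-\sum_{k,\alpha}\theta_\alpha F^{(k)}_{-,\alpha}=\sum_k\psi_{k,-L}\tilde\chi_k$. On the exponential, $\tilde\chi_k$ acts as $\partial/\partial b_k$. So $\Phi_-\psi_+$ becomes $D-\sum_k\psi_+\psi_{k,-L}\,\partial/\partial b_k$.

Only terms of degree $2L-2$ in the remaining $\theta$'s survive integration. Hence the factor $\tilde\Phi$ acts as $L-1-\frac12D$. Altogether the bracket becomes
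\[
l_L+\hf(D+b\cdot b)-\sum_k\psi_+\psi_{k,-L}\Big(\frac{\partial}{\partial b_k}+b_k\Big)=e^{-b\cdot b/2}\,\cK_L\,e^{b\cdot b/2}.
\]
The operator $\cK_L$ commutes with $\Delta(\so_{2L-2})$, so the step can be repeated. This proves the first claim.

For the second, average \eqref{hatomega} with variances $a_ix$. Each $i$ contributes the Gaussian average of $e^{b_i^2/2+b_i\chi_i}$, which is $(1-a_ix)^{-1/2}e^{w_i\chi_i^2/2}=(1-a_ix)^{-1/2}e^{-w_i\Phi^{(i)}}$.
\end{proof}

The Pfaffian in \eqref{pf} is finite at infinity and has poles of order at most $L$ at the points $x_i$. Hence there are operators $\mathbf p_{ir}$ on $\cF$, with $1\le r\le L$, such that
\begin{equation}\label{pir}
\bm\Psi(x)=\prod_i(1-a_ix)^{-1/2}\,\Big(l_1\cdots l_L+\sum_{i,r}\mathbf p_{ir}\,w_i(x)^r\Big).
\end{equation}

\subsection{Bethe equations}

For a point $p=(p_{ir})\in\C^{NL}$ put
\[
P(x)=l_1\cdots l_L+\sum_{i,r}p_{ir}\,w_i(x)^r,\qquad
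\Psi(x)=P(x)\prod_i(1-a_ix)^{-1/2}=Q_0+Q_1x+\cdots
\]
and, for $m\in\mathbb Z$,
\begin{equation}\label{Rm}
\cR_m(u)=\sum_i\res_{x_i}\big[x^{m/2-u-1}\,y^{m/2+u-1}\,\Psi(x)\Psi(y)\big].
\end{equation}
This is an odd polynomial in $u$ of degree at most $2L-1$. It thus has $L$ coefficients, each quadratic in $p$. The \emph{Bethe equations} are the $NL$ equations
\begin{equation}\label{BE}
\cR_m(u)=\delta_{m0}\,\frac{\phi(u)-\phi(0)}{u},\qquad 0\le m<N.
\end{equation}
Two further quadratic expressions will be needed:
\begin{align}
\Lambda(u)&=2Q_0Q_1+\frac{u^2-\frac14}{u}\,\cR_{-1}(u),\label{eig}\\
\phi_\infty(u)&=P(\infty)^2+(-1)^{N+1}a_1\cdots a_N\,u\,\cR_N(u).\label{inf}
\end{align}
The proof of the following statement is deferred to Section \ref{sec:qr}.

\begin{prop}\label{P:rel}
The operators $\mathbf p_{ir}$ commute. After the substitution $p_{ir}=\mathbf p_{ir}$, equations \eqref{BE} hold and
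\[
\Lambda(u)=\tau(u),\qquad \phi_\infty(u)=\prod_j\big((l_j+n_j-N/2)^2-u^2\big).
\]
\end{prop}

\begin{thrm}\label{T:main}
Let $a_1,\dots,a_N$ be distinct and non-zero, and let $\bm l\in\C^L$ be arbitrary.
\begin{enumerate}
\item The joint eigenvalues of the operators $\mathbf p_{ir}$ on $\cF$ are exactly the solutions of \eqref{BE}. The multiplicity of a solution is the dimension of its generalised eigenspace.
\item The eigenvalues of $\tau(u)$, with multiplicities, are the values of $\Lambda(u)$ at these solutions.
\item For $\bm l$ outside a proper algebraic subset, all $2^{NL}$ solutions are simple.
\end{enumerate}
\end{thrm}

\begin{proof}
\emph{There are no solutions at infinity.} The quadratic parts of \eqref{BE} are obtained by replacing $l_1\cdots l_L$ and the right hand sides by zero. Suppose that they vanish at some $p\ne0$. Let $r$ be the largest index for which some $p_{ir}\neq0$, and write $\Psi=\gamma_i(x-x_i)^{-r-1/2}+\cdots$ near $x_i$. By \eqref{nonzero}, the coefficient of $u^{2r-1}$ in $\cR_m(u)$ is a non-zero constant times
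\[
\sum_i\gamma_i^2\,x_i^{m-2r-1}.
\]
These sums vanish for $0\le m<N$ and the $x_i$ are distinct. So all $\gamma_i$ are zero, a contradiction. By B\'ezout's theorem, \eqref{BE} has $2^{NL}$ solutions counted with multiplicity, for every $\bm l$.

\emph{The spectrum is simple for large $\bm l$.} The Pfaffian in \eqref{pf} is a sum of terms $w_{i_1}\cdots w_{i_d}X$, where $X$ has degree at most $L-d$ in $F^{(0)}$. The operator $\pi(X)$ has degree at most $L-d$ in $\bm l$. Its part of that degree is found by replacing $F^{(0)}_{j,-j}$ by $l_j$ and the root vectors by zero. The partial fraction expansion of $w_{i_1}\cdots w_{i_d}$ contains $w_i^r$ only if at least $r$ of the factors equal $w_i$. Hence $\mathbf p_{ir}$ has degree at most $L-r$ in $\bm l$. Its part of that degree comes from the term $w_i^r$ alone, and is the same as for $N=1$.

For $N=1$, put $\varepsilon_j=2n_j-1$ and $\vartheta=x\partial_x$. Then \eqref{omega} and \eqref{Q} give
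\begin{equation}\label{N1}
\omega_r(1)=\varpi(r),\qquad \bm\Psi(x)=\varpi(\vartheta)\,(1-ax)^{-1/2},\qquad \varpi(r):=\prod_j(l_j-\varepsilon_jr).
\end{equation}
Moreover, $\vartheta^r(1-ax)^{-1/2}=\big((\frac12)_r\,w^r+\text{lower powers of }w\big)(1-ax)^{-1/2}$.

Now take $\bm l=R\,\bm l'$ with $\pm l'_1,\dots,\pm l'_L$ distinct, and let $R\to\infty$. Then $R^{r-L}\mathbf p_{ir}$ tends to $(\frac12)_r$ times the coefficient of $\vartheta^r$ in $\prod_j\big(l'_j-(2n_{ij}-1)\vartheta\big)$. The roots of these polynomials determine all $n_{ij}$. So the limiting operators have $2^{NL}$ distinct joint eigenvalues, and the same holds for large $R$.

\emph{Conclusion.} By Proposition \ref{P:rel}, every joint eigenvalue solves \eqref{BE}. On a non-empty open set of $\bm l$ we have thus found $2^{NL}$ distinct solutions. They are all the solutions, and they are simple. Lemma \ref{L:cont} extends part 1 to all $\bm l$. Part 2 follows from $\Lambda(u)=\tau(u)$. Part 3 follows because simplicity of the joint spectrum is a Zariski open condition.
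\end{proof}

Let $J(p)$ be the Jacobian matrix of the equations \eqref{BE}. Its entries are affine functions of $p$.

\begin{crl}\label{C:vec}
If $p$ is a simple solution, then $\Pi=\det J\big(\frac12(\mathbf p+p)\big)/\det J(p)$ is the spectral projector onto the corresponding eigenvector.
\end{crl}

\begin{proof}
Both $\mathbf p$ and $p$ satisfy the same quadratic equations. Subtracting gives $J\big(\frac12(\mathbf p+p)\big)(\mathbf p-p)=0$, so $(\mathbf p_{ir}-p_{ir})\,\Pi=0$ by Cramer's rule. Thus $\Pi$ maps $\cF$ into the one-dimensional eigenspace. It is a polynomial in $\mathbf p$ that acts as the identity there.
\end{proof}

\begin{rmk}\label{R:sector}
The sector of a solution is read off from $\phi_\infty(u)$, provided that no other sector gives the same polynomial. Consider, for instance, the homogeneous chain $z_j=z$. If $N-2z\notin\{0,2,3,\dots,N\}$, then the spectrum on $(\C^N)^{\otimes L}$ consists of the solutions with
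\[
\phi_\infty(u)=\big((z+\tfrac{1-N}2)^2-u^2\big)^L.
\]
At the exceptional values of $z$, Theorem \ref{T:main} still holds, but this condition also admits eigenvalues from other sectors. Those of the vector sector are then obtained by continuity in $z$.
\end{rmk}

\begin{rmk}
Up to a scalar factor in $T(u)$, every finite-dimensional irreducible module over the Yangian of $\gl_N$ is a subquotient of a sector, for suitable $L$ and $z_j$ \cite[Chapter 3]{Mo07}. Theorem \ref{T:main} allows all $z_j$. So every eigenvalue of the transfer matrix on such a module is, up to a scalar factor, of the form \eqref{eig}.
\end{rmk}

\begin{exam}
For $L=1$, equations \eqref{BE} reduce to $p_{i1}^2=\frac14$, in agreement with $\mathbf p_{i1}=\frac12-n_{i1}$. For $N=L=2$, two of the sixteen solutions are
\[
P=l_1l_2+\tfrac34(w_1^2+w_2^2)-\hf w_1w_2+\hf(w_1+w_2)+\kappa(w_1-w_2),\qquad
\kappa^2=\frac{(l_1+l_2)^2}4+\frac{a_1a_2}{(a_1-a_2)^2}.
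\]
With $U=u^2-\frac14$, formula \eqref{eig} gives
\[
\Lambda(u)=(a_1+a_2)\big(U^2-(l_1^2+l_2^2)U+l_1l_2(l_1l_2+1)\big)+2\kappa(a_1-a_2)(l_1l_2-U).
\]
These are the eigenvalues of $\tau(u)$ on the span of $e_1\otimes e_1$ and $e_2\otimes e_2$.
\end{exam}

\section{Quadratic relations}\label{sec:qr}

We prove Proposition \ref{P:rel} inside $\cA_N$, by reduction to $N=1$. Let $\hat\cR_m(u)$, $\hat Q_0$ and $\hat Q_1$ be the invariants obtained by using $\hat\Psi$ in place of $\Psi$. Put
\[
Y(u)=\frac{\hat\phi(u)-\hat\phi(0)}{u}.
\]

\subsection{The rank one case}

\begin{lemma}\label{L:one}
Let $N=1$ and $\hat\tau(u)=a^{-1}\big(2\hat Q_0\hat Q_1+u^{-1}(u^2-\frac14)\,\hat\cR_{-1}(u)\big)$. Then $\hat\cR_0(u)=Y(u)$ and, for $r\ge1$,
\begin{equation}\label{TQ1}
\hat\tau(r-\hf)\,\hat\omega_{r-1}(1)=\hat\phi(r-1)\,\hat\omega_r(1).
\end{equation}
\end{lemma}

\begin{proof}
By Section \ref{sec:lie}, it is enough to check both identities after applying $\pi$. Then $\bm\Psi=\varpi(\vartheta)\Psi_0$ by \eqref{N1}, where $\Psi_0=(1-ax)^{-1/2}$. We may treat the $\varepsilon_j$ as numbers.

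Let $\mu=\frac m2-u$ and $\nu=\frac m2+u$, with $u$ generic. For $G,G'\in\C[x,(1-ax)^{-1}]\,\Psi_0$ put
\[
(G,G')=\sum_{x_*\in\{0,\,1/a,\,\infty\}}\ \underset{x=x_*}{\Res}\ x^{\mu-1}G(x)\int^xy^{\nu-1}G'(y)\,dy,
\]
where the integral is taken term by term at each point. If $G'=(\vartheta+\nu)G''$, this is the sum of all residues of the rational function $x^{m-1}GG''$, which is zero. After integration by parts, the same holds if $G=(\vartheta+\mu)G''$. Hence
\[
(\bm\Psi,\bm\Psi)=\varpi(-\mu)\,\varpi(-\nu)\,(\Psi_0,\Psi_0).
\]

For $m\le0$, infinity contributes to neither side. The point $1/a$ contributes $\cR_m(u)$ to $(\bm\Psi,\bm\Psi)$ and nothing to $(\Psi_0,\Psi_0)$. The origin contributes $Q_0^2/u$ if $m=0$, and $2uQ_0Q_1/(u^2-\frac14)$ if $m=-1$. For $\Psi_0$ the two coefficients are $1$ and $a/2$. We obtain
\[
\cR_0(u)=\frac{\varpi(u)\varpi(-u)-\varpi(0)^2}{u},\qquad \pi(\hat\tau(u))=\varpi(\hf+u)\,\varpi(\hf-u).
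\]
Both claims now follow from $\varpi(u)\varpi(-u)=\phi(u)$ and $\omega_r(1)=\varpi(r)$.
\end{proof}

\subsection{Reduction to rank one}

A superscript $(i)$ will denote an element of $\cA_1$ built from $a_i$ and the generators $\psi_{i\alpha}$, regarded as an element of $\cA_N$.

\begin{lemma}\label{L:two}
We have $\hat\Psi(x)\hat\Psi(y)=\hat\Psi(y)\hat\Psi(x)$ and $\hat\cR_m=0$ for $0<m<N$. Moreover,
\[
\hat\cR_0=Y,\qquad \hat\cR_{-1}=\sum_i\hat\cR_{-1}^{(i)},\qquad \hat\cR_N=\frac{(-1)^{N+1}}{a_1\cdots a_N}\,\Delta(Y).
\]
\end{lemma}

\begin{proof}
The modules given by tensor powers of the spin representation separate the elements of $U(\g)$. So it is enough to prove the identities after replacing $F^{(0)}$ by $F^{(N+1)}+\dots+F^{(N+N_0)}$, for every $N_0\ge0$. In this proof $i$ runs up to $n=N+N_0$, and $x_i=0$ for $i>N$. Put $\gamma=\prod_{i\le N}(-x_i)$. Then
\[
\hat\Psi(x)\hat\Psi(y)=\gamma\,(xy)^{L+N_0/2}\,\Psi^\circ(x)\Psi^\circ(y),\qquad
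\Psi^\circ(x)=\int d\theta\prod_i\frac{e^{-\chi_i^2/(2(x-x_i))}}{(x-x_i)^{1/2}}.
\]

\smallskip\noindent\emph{Step 1: an $O(2)$ symmetry.}
Use a second set of variables $\theta'_\alpha$ for $\Psi^\circ(y)$, and define $\chi'_i$ accordingly. Then
\[
[\chi_i,\chi'_k]=-\delta_{ik}\,\sigma,\qquad \sigma=\sum_\alpha\theta_\alpha\theta'_{-\alpha},
\]
and $\sigma$ is central and nilpotent. For a polynomial $f$ in $\beta=(\beta_1,\beta_2)$ and a positive definite $2\times2$ matrix $Z$, put
\[
[f]_Z=\frac1{2\pi}\int e^{-\beta^tZ\beta/2}f(\beta)\,d^2\beta .
\]
This is $(\det Z)^{-1/2}$ times a polynomial in the entries of $Z^{-1}$, which defines it for all invertible symmetric $Z$. Let $\mathrm i=\sqrt{-1}$ and
\[
\mathcal G(X)=\prod_i\big[e^{\mathrm i(\beta_1\chi_i+\beta_2\chi'_i)}\big]_{X-x_i},\qquad X=\begin{pmatrix}x&\zeta\\ \zeta&y\end{pmatrix}.
\]
Write each factor of $\Psi^\circ$ as a one-dimensional Gaussian integral, and use
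\[
e^{\mathrm i\beta_1\chi_i}\,e^{\mathrm i\beta_2\chi_i'}=e^{\mathrm i(\beta_1\chi_i+\beta_2\chi'_i)}\,e^{\sigma\beta_1\beta_2/2}.
\]
The last factor amounts to setting $\zeta=-\sigma/2$. Hence
\[
\Psi^\circ(x)\Psi^\circ(y)=\sum_{r\ge0}\frac{(-1/2)^r}{r!}\,\partial_\zeta^rH_r\big|_{\zeta=0},\qquad H_r(X)=\int d\theta\,d\theta'\,\sigma^r\,\mathcal G(X).
\]

Let $h\in O(2)$ act on the pair $(\theta,\theta')$, and on $X$ by conjugation. It preserves $\mathcal G$ and the integral, and multiplies $\sigma$ by $\det h$. So $H_r(hXh^t)=(\det h)^rH_r(X)$. A generic $X$ is fixed by a reflection, hence $H_r=0$ for odd $r$.

Put $s=\frac12(x+y)$, $t=\frac12(x-y)$ and $v=t^2+\zeta^2$, so that $\det(X-x_i)=(s-x_i)^2-v$. By invariance $H_{2r}(X)=h_r(s,v)$ for some function $h_r$, and therefore
\begin{equation}\label{two}
\Psi^\circ(s+t)\,\Psi^\circ(s-t)=\sum_{r\ge0}\frac{1}{4^rr!}\,\partial_v^rh_r(s,t^2).
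\end{equation}
The sum is finite. It is even in $t$, which proves commutativity.

\smallskip\noindent\emph{Step 2: the form of $h_r$ near $x_i$, for $i\le N$.}
All factors of $\mathcal G$ except the $i$-th one are holomorphic near the scalar matrix $X=x_i$. Hence $H_{2r}=[f]_{X-x_i}$, where $f$ is an $O(2)$-invariant polynomial in $(\beta,X)$ times a holomorphic function of $(s,v)$. The invariant polynomials are generated by $s$, $v$, $\beta^t\beta$ and $\beta^t(X-x_i)\beta$.

If $f'$ is homogeneous of degree $d$ in $\beta$, then $[\beta^tZ\beta\,f']_Z=(d+2)[f']_Z$. Inserting $\beta^t\beta$ amounts to applying $-2\partial_s$. So $h_r$ is a finite sum
\[
h_r=\sum_dc_d(s,v)\,\partial_s^d\big((s-x_i)^2-v\big)^{-1/2}
\]
with $c_d$ holomorphic at $(x_i,0)$. At $v=t^2$ the last factor is $\partial_s^d(\xi\eta)^{-1/2}$. By \eqref{parts}, $\res_{x_i}$ kills all $s$-derivatives, so we can move $\partial_s^d$ to the holomorphic factor. It follows that
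\begin{equation}\label{van}
\res_{x_i}\big[c(x,y)\,h_r(s,t^2)\big]=0\qquad\text{for every holomorphic }c .
\end{equation}

\smallskip\noindent\emph{Step 3: passage to a rational function.}
Let $2\kappa=m-2+2L+N_0$. Since \eqref{two} is symmetric in $x$ and $y$, only the antisymmetric part of $x^{\kappa-u}y^{\kappa+u}$ contributes to $\hat\cR_m$. Write this part as $t\,f(s,t^2)$. Then $\partial_v^df(s,0)$ is a multiple of $s^{2\kappa-1-2d}$. On functions of $v=t^2$ we have $t\partial_v=\frac12\partial_t$, so
\[
t\,f\,\partial_v^rh_r=\hf\,\partial_t\sum_{d=0}^{r-1}(-1)^d\,\partial_v^df\;\partial_v^{r-1-d}h_r+(-1)^r\,t\,h_r\,\partial_v^rf .
\]
The last term has no residue, by \eqref{van}. We apply \eqref{parts} to the first term, with $\partial_t=\partial_x-\partial_y$, and obtain
\[
\hat\cR_m=-\sum_{i\le N}\underset{s=x_i}{\Res}\,\Theta,\qquad
\Theta(s)=\gamma\sum_r\frac1{4^rr!}\sum_{d=0}^{r-1}(-1)^d\,\partial_v^df\;\partial_v^{r-1-d}h_r\Big|_{v=0}.
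\]
The function $\Theta$ is rational in $s$, with poles only at $0$ and the $x_i$. Hence
\begin{equation}\label{0inf}
\hat\cR_m=\underset{s=0}{\Res}\,\Theta+\underset{s=\infty}{\Res}\,\Theta .
\end{equation}

\smallskip\noindent\emph{Step 4: the residues at $0$ and $\infty$.}
In the $i$-th factor of $\mathcal G$, the part of degree $2d$ in $(\theta,\theta')$ is homogeneous of degree $-1-d$ in $X-x_i$. So $H_{2r}$ is homogeneous of degree $2r-2L-n$ in $(X,x_1,\dots,x_N)$. Consequently $\Theta$ is homogeneous of degree $m-1$ in $(s,x_1,\dots,x_N)$.

For $i\le N$, the $i$-th factor of $\mathcal G$ multiplied by $-x_i$ is a power series in $a_i$ with constant term $1$. Near $s=0$ we therefore have
\[
\Theta=s^{m-1}\Big(\Theta_0+s\sum_{i\le N}a_i\Theta_i+O(s^2)\Big).
\]
Here $\Theta_0$ involves only the $N_0$ additional colours, and $\Theta_i$ involves only these and the colour $i$. Neither depends on $N$ or on the $a_k$. Near $s=\infty$ we have
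\[
\Theta=\gamma\,s^{m-1-N}\big(\Theta_\infty+O(s^{-1})\big),
\]
where $\Theta_\infty$ is computed by setting all $x_i=0$ in $\Theta/\gamma$.

Now \eqref{0inf} gives $\hat\cR_m=0$ for $0<m<N$, and
\[
\hat\cR_0=\Theta_0,\qquad \hat\cR_{-1}=\sum_{i\le N}a_i\Theta_i,\qquad \hat\cR_N=-\gamma\,\Theta_\infty .
\]
Comparing with $N=1$ and using Lemma \ref{L:one} proves the formulas for $\hat\cR_0$ and $\hat\cR_{-1}$. Finally, $\kappa$ has the same value for $(m,N_0)=(N,N_0)$ as for $(0,n)$. So $\Theta_\infty$ for $m=N$ equals $\Theta_0$ for $m=0$ with $n$ additional colours, which is the image of $\Delta(Y)$.
\end{proof}

\subsection{Proof of Proposition \ref{P:rel}}

Applying $\pi$ to Lemma \ref{L:two} gives commutativity and the equations \eqref{BE}.

The sector $(n_j)$ is a weight space of the coinvariants. Central elements of $\Delta(U(\g))$ act on it as they do on the Verma module with parameters $l_j+n_j-N/2$. This applies to $\Delta(Y)$. It also applies to $\Delta(\Pf F)$, which is the value of the Pfaffian in \eqref{pf} at $x=\infty$. Indeed, $\Pf F$ is central, and it acts on $M_{\bm l}$ as $\omega_0=l_1\cdots l_L$. The formula for $\phi_\infty(u)$ follows.

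It remains to identify $\Lambda(u)$. The element $\hat Q_0$ does not depend on $N$, and $\hat Q_1=\sum_i\hat Q_1^{(i)}$. So Lemma \ref{L:two} gives
\[
\Lambda(u)=\sum_ia_i\,\pi\big(\hat\tau^{(i)}(u)\big).
\]
By \eqref{hatomega}, $\hat\omega_r(1)^{(i)}=\hat\omega_r(e_i)$. Apply $\pi$ to \eqref{TQ1} for the colour $i$, and compare with Proposition \ref{P:rec} for the block $A_{e_i}=s_{ii}$:
\[
\pi\big(\hat\tau^{(i)}(r-\hf)\big)\,\omega_{r-1}(e_i)=\phi(r-1)\,\omega_r(e_i)=s_{ii}(r-\hf)\,\omega_{r-1}(e_i).
\]
The operator $\omega_{r-1}(e_i)$ is $l_1\cdots l_L$ plus terms of lower degree in $\bm l$, so it is invertible for generic $\bm l$. Hence the Laurent polynomials $\pi(\hat\tau^{(i)}(u))$ and $s_{ii}(u)$ agree at $u=r-\frac12$ for all $r\ge1$. They are therefore equal, and $\Lambda(u)=\tau(u)$.\qed

\section{The Manakov top}\label{sec:top}

The operators $K_{ik}=\sum_j\big(E^{[j]}_{ik}-E^{[j]}_{ki}\big)$ represent $\so_N$. For distinct non-zero numbers $x_i$ and arbitrary numbers $J_i$, the Manakov Hamiltonian is
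\[
H=-\sum_{i<k}\frac{J_i-J_k}{x_i-x_k}\,K_{ik}^2 .
\]
The rigid body is the case $x_i=J_i^2$. By skew Howe duality \cite{How95}, we have
\[
\cF=\bigoplus_\lambda V_\lambda\otimes U_\lambda
\]
as a module over $\so_N\oplus\g$. The sum is over partitions with $\lambda_1\le L$ and $\lambda'_1+\lambda'_2\le N$. Here $V_\lambda$ is the irreducible tensor representation of $O(N)$, and $U_\lambda$ is the irreducible $\g$-module whose parameters, in the sense of Section \ref{sec:lie}, are
\[
m_j=N/2-\lambda'_j+j-1 .
\]
Every tensor representation occurs for $L$ large enough. We assume $L\ge2$ and write
\[
\Pf\Big(\sum_i\frac{F^{(i)}}{x-x_i}\Big)=\sum_{i,r}\frac{\mathbf d_{ir}}{(x-x_i)^r}.
\]
The operators $\mathbf d_{ir}$ commute with $\g$, so they act on each $V_\lambda$. For $d\in\C^{NL}$ put
\[
P^\circ(x)=\sum_{i,r}\frac{d_{ir}}{(x-x_i)^{r}},\qquad \Psi^\circ(x)=P^\circ(x)\prod_i(x-x_i)^{-1/2}.
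\]

\begin{thrm}\label{T:top}
The operators $\mathbf d_{ir}$ commute. Their joint eigenvalues on $\cF$, with multiplicities, are the solutions of
\begin{equation}\label{BEtop}
\sum_i\res_{x_i}\Big[\Big(\frac{x+y}2\Big)^me^{u(y-x)}\,\Psi^\circ(x)\Psi^\circ(y)\Big]=(-1)^{L-1}\delta_{m,N-1}\,u^{2L-1},\qquad 0\le m<N.
\end{equation}
Each solution belongs to a single $V_\lambda$. It is determined by $\prod_jm_j=\lim_{x\to\infty}x^LP^\circ(x)$ and
\begin{equation}\label{label}
\prod_j(m_j^2-u^2)=\prod_jm_j^2-u\sum_i\res_{x_i}\big[(xy)^{L+N/2-1}(y/x)^u\,\Psi^\circ(x)\Psi^\circ(y)\big].
\end{equation}
The corresponding eigenvalue of $H$ is
\begin{equation}\label{energy}
\sum_iJ_i\Big(\frac L2\sum_{k\ne i}\frac1{x_i-x_k}-\frac{2L-1}2\,\frac{d_{i,L-1}}{d_{iL}}\Big).
\end{equation}
\end{thrm}

\begin{proof}
\emph{The equations.} Apply Theorem \ref{T:main} with $\bm l=0$ and $1/a_i=1+\epsilon x_i$. Substitute $1+\epsilon x$, $1+\epsilon y$ and $u/\epsilon$ for $x$, $y$ and $u$. After multiplication by $\epsilon^L$, the rational factor in \eqref{pir} becomes
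\[
\pi\Pf\Big(\epsilon F^{(0)}+\sum_i\frac{1+\epsilon x}{x-x_i}\,F^{(i)}\Big)=\sum_{i,r}\mathbf d_{ir}(\epsilon)\Big(\frac{1+\epsilon x}{x-x_i}\Big)^r .
\]
The operators $\mathbf d_{ir}(\epsilon)$ are holomorphic at $\epsilon=0$, and $\mathbf d_{ir}(0)=\mathbf d_{ir}$.

Before substituting, take linear combinations of \eqref{BE} that replace $(xy)^{m/2}$ by $((\sqrt{xy}-1)/\epsilon)^m$. The right hand sides then become $(-1/\epsilon)^m(-1)^L(u/\epsilon)^{2L-1}$. Each left hand side becomes $(-1)^N\epsilon^{2-N-2L}\prod_i(1+\epsilon x_i)$ times an expression that is holomorphic at $\epsilon=0$, and whose value there is the left hand side of \eqref{BEtop}. Dividing by this prefactor gives a holomorphic family of quadratic systems. Its member at $\epsilon=0$ is \eqref{BEtop}.

This member has no solutions at infinity, by the argument in the proof of Theorem \ref{T:main}. Lemma \ref{L:cont} now gives the first claim.

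\emph{The representation.} Setting $F^{(0)}=0$ in the last identity of Lemma \ref{L:two} gives \eqref{label}. The limit of $x^LP^\circ(x)$ is the eigenvalue of the central element $\Pf\sum_iF^{(i)}$ on $U_\lambda$. These data determine $\lambda$, because $m_L>\dots>m_2>|m_1|$.

\emph{The energy.} Put $\Gamma_i=\prod_j(n_{ij}-\frac12)$, which is invertible. From $\Phi^{(i)}=-\chi_i^2/2$ we get
\[
\frac{(\Phi^{(i)})^r}{r!}=(2r-1)!!\sum_{|I|=2r}\theta_I\,\psi_{i,I},
\]
where $\psi_{i,I}$ is the antisymmetrised product. Hence $\mathbf d_{iL}=(2L-1)!!\,\Gamma_i$ and
\[
\int d\theta\;\theta_\alpha\theta_\beta\,\frac{(\Phi^{(i)})^{L-1}}{(L-1)!}=4\,(2L-3)!!\;\Gamma_iF^{(i)}_{-\beta,-\alpha}.
\]
The last identity is immediate for $\beta=-\alpha$, and follows in general by $\g$-covariance. Next, $K_{ik}=\sum_\alpha\psi_{i\alpha}\psi_{k,-\alpha}$ for $i\ne k$, so $K_{ik}^2=\sum_{\alpha,\beta}F^{(i)}_{-\beta,-\alpha}F^{(k)}_{\alpha\beta}-L/2$. Therefore
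\[
\mathbf d_{i,L-1}=\frac{2}{2L-1}\,\mathbf d_{iL}\sum_{k\ne i}\frac{K_{ik}^2+L/2}{x_i-x_k}.
\]
Since $H=-\sum_iJ_i\sum_{k\ne i}K_{ik}^2/(x_i-x_k)$, this proves \eqref{energy}.
\end{proof}

\section{Conclusions}

We have solved the spectral problem of the soliton non-preserving chain with two generic symmetric boundaries. Overlapping blocks produce a Baxter operator without any reference state, and Propositions \ref{P:rec} and \ref{P:pf} turn it into a Pfaffian. The quadratic equations \eqref{BE} describe its spectrum completely, and \eqref{eig} gives the eigenvalues of the transfer matrix. Theorem \ref{T:top} does the same for the Manakov top.

The results have some limits. Multiplicities refer to generalised eigenspaces, and we do not claim diagonalisability at special inhomogeneities. At resonant inhomogeneities, sectors are separated only by continuity, as explained in Remark \ref{R:sector}. We have not treated coinciding $a_i$, boundary degrees of freedom for the chain, or spinor representations of the top. We expect the last of these to correspond to replacing $\so_{2L}$ by $\so_{2L+1}$. It would also be interesting to study \eqref{BE} for large $L$, and to find a trigonometric version for twisted $q$-Yangians.

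\appendix

\section{Appendix}

\subsection{Continuity of multiplicities}

\begin{lemma}\label{L:cont}
Let $f_1,\dots,f_n$ be polynomials of degree at most two in $n$ variables, and let $\mathbf p_1,\dots,\mathbf p_n$ be commuting matrices of size $2^n$. Suppose that they depend holomorphically on a point of a connected manifold, and that at every point the quadratic parts of the $f_\nu$ have no common non-trivial zero. If the joint eigenvalues of the $\mathbf p_\nu$ coincide with the common zeros of the $f_\nu$, with multiplicities, on a non-empty open set, then they do so everywhere.
\end{lemma}

\begin{proof}
The quadratic parts form a regular sequence. So the algebra $\C[p]/(f_1,\dots,f_n)$ has dimension $2^n$, and locally it has a monomial basis in which multiplication is holomorphic. For $c\in\C^n$, the characteristic polynomial of multiplication by $c\cdot p$ is therefore holomorphic on the manifold. It equals $\prod(t-c\cdot p)$, taken over the common zeros with their multiplicities. The polynomial $\det(t-c\cdot\mathbf p)$ is also holomorphic, and it is the same product over the joint eigenvalues. The two agree on an open set, hence everywhere. It remains to compare linear factors in $(t,c)$.
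\end{proof}

\end{document}
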